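\documentclass[floatfix,nofootinbib,prd,amsfonts,amsmath]{revtex4-1}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Weights of the Vacua in Cosmological In-In Path Integrals:\\ The Hawking-Moss Rate to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a scalar field in de Sitter space has several locally stable vacua, each of them contributes to the in-in generating functional. We determine the rate at which these contributions build up, in real time and to all orders in $\hbar$, for potentials whose second derivative stays above $-4H^2$. The field need not be light. The rate is a ratio of perturbative sphere partition functions times $\lambda/2\pi$, where $\lambda=-H\,d\Delta_n/dn$ at $n=0$ and $\Delta_n$ is the late time scaling dimension of the $n$th power of the field at the top of the barrier. For a symmetric barrier we obtain the two-loop prefactor in closed form. We check the formula by a direct two-loop calculation and, to all orders, in the stochastic model of a light field.
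\end{abstract}

\maketitle

\section{Introduction}

Scalar potentials with more than one minimum are common in models of the early universe. During inflation a field does not stay in the minimum where it was prepared, and any prediction for its correlation functions depends on how fast it leaves. This effect is invisible at every order of in-in perturbation theory \cite{w1} about a single vacuum.

Kaya \cite{kaya} approached the problem through the stationary phases of the in-in path integral. He found Lorentzian instanton-like solutions which are carried by Hubble friction into the other minima, and concluded that the generating functional is a sum $Z=Z_a+Z_b+\dots$ over the vacua. This leaves the weights of the terms open. They cannot all be one, since $Z$ and each $Z_i$ equal one when the sources vanish. They must also depend on the time elapsed since the state was prepared, so what is needed is a transition rate.

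The exponent of the rate is given by the Coleman-De Luccia \cite{cdl} or the Hawking-Moss \cite{hm} solution (see also \cite{bw}). The latter is the relevant one for broad barriers, which are our subject. For light fields the rate follows from the stochastic approach \cite{sy,noor,mst}, which can be corrected systematically \cite{gs,nnlo}. For a mass of order $H$, the most precise result we know of is the one-loop formula of Camargo-Molina, Carrillo Gonz\'alez and Rajantie \cite{ccr},
\be\label{old}
\Gamma_{ab}\simeq\frac{\kappa H}{2\pi}\left|\frac{\det S''(\phi_*)}{\det S''(\phi_a)}\right|^{-1/2}e^{-[S(\phi_*)-S(\phi_a)]/\hbar},\qquad \kappa(\kappa+3)=\frac{|V''(\phi_*)|}{H^2},
\ee
where $S$ is the Euclidean action and $\phi_*$ is the top of the barrier. It was obtained by applying Langer's theory \cite{langer} to a classical Langevin equation with friction $3H$. Corrections to Langer's theory have been studied for thermal nucleation in flat space \cite{eks,ghss,hir}, but to our knowledge \eq{old} has not been extended to higher loops.

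In this paper we derive the rate from the quantum field theory itself. We find, to all orders in $\hbar$,
\be\label{main}
\Gamma_{ab}=\frac{\lambda}{2\pi}\,\frac{|\cZ_*|}{\cZ_a},\qquad \lambda=-H\,\frac{d\Delta_n}{dn}\bigg|_{n=0}.
\ee
Here $\cZ_a$ and $\cZ_*$ are the loop expansions of the sphere partition function about $\phi_a$ and $\phi_*$, and $\Delta_n=-n\kappa+O(\hbar)$ is the late time dimension of $(\phi-\phi_*)^n$ in perturbation theory about the top. At each order $\Delta_n$ is a polynomial in $n$, so the derivative is unambiguous. The leading term of \eq{main} is \eq{old}. Beyond it, $\lambda$ is {\it not} the loop corrected growth rate $-H\Delta_1$ of the field, as one might have guessed. It has the form of a Lyapunov exponent, which in a random system is the derivative at $n=0$ of the growth rate of the $n$th moment \cite{arnold}.

Three observations lead to \eq{main}:\\
(1) At small imaginary times, the correlation function that defines the rate is a positive integral whose minimum is the Hawking-Moss solution. The negative mode points out of the integration region, and no contour has to be rotated.\\
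(2) Unitarity bounds this function at real times, which prevents any other stationary phase from taking over.\\
(3) Its loop expansion is exactly a derivative with respect to $n$ of ordinary perturbative moments, whose late time behavior is fixed by $\Delta_n$.

Section \ref{2} sets up the problem and defines the rate. In section \ref{3} we derive \eq{main}, evaluate and check it, and give the weights in the generating functional. We close with the limitations of the result and some open problems.

\section{The in-in formalism with several vacua}\label{2}

\subsection{General setting}

We work in a fixed four dimensional de Sitter space and set $H=1$. The invariant vacuum is defined by the path integral on the unit sphere, with weight $e^{-S/\hbar}/\cZ$ and
\be
S=\int_{S^4}\left[\tfrac12(\nabla\phi)^2+V(\phi)\right].
\ee
Its diagrams continue to those of the in-in formalism in the Poincar\'e patch \cite{hmm}. We use this integral in the way customary in field theory. That is, we take it to define a unitary, de Sitter invariant theory, and we take a positive Euclidean integral with a nondegenerate minimum to be given asymptotically by its renormalized loop expansion.

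For definiteness let $V$ grow at infinity and have two nondegenerate minima $\phi_a<\phi_b$, separated by a maximum $\phi_*$. Write $u=\phi-\phi_*$ and $m^2=-V''(\phi_*)=\kappa(\kappa+3)>0$. Our condition on the barrier is
\be\label{cond}
V(\phi)\geq V(\phi_*)-\tfrac12\mu^2u^2\quad\textrm{for all $\phi$, with some }\mu^2<4 .
\ee
It implies $0<\kappa<1$ and holds whenever $\inf V''>-4$. For the symmetric quartic double well it says just $m^2<4$, which is the entire range in which the Hawking-Moss solution has one negative mode. To avoid accidental degeneracies among scaling dimensions we take $\kappa$ to be generic, i.e. irrational.

For each of the three constant solutions, $\cZ_i$ denotes $e^{-S(\phi_i)/\hbar}(\det S'')^{-1/2}$ times the exponential of the connected vacuum diagrams. We write $\la\dots\ra_*$ for normalized correlators computed with the Feynman rules about $\phi_*$. The propagator in these rules is $\hbar G$, where $G=(-\nabla^2-m^2)^{-1}$ is
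\be\label{G}
G(\zeta)=\frac{\Gamma(-\kappa)\Gamma(3+\kappa)}{16\pi^2}\,{}_2F_1\Big(-\kappa,3+\kappa;2;\frac{1+\zeta}{2}\Big)
\ee
and $\zeta$ is the cosine of the geodesic distance. At large $\zeta$,
\be\label{b}
G\simeq b(\kappa)(-2\zeta)^\kappa,\qquad b(\kappa)=\frac{\Gamma(-\kappa)\Gamma(\frac32+\kappa)}{4\pi^{5/2}} .
\ee

\subsection{Definition of the rate}

Take the equator as the initial slice, so that an insertion in the northern hemisphere prepares a state. Let $f\geq0$ be a smooth function of latitude with $\int f=1$, supported between the latitudes $\delta$ and $2\delta$. The angle $\delta$ is small but independent of $\hbar$. Define
\be
X=\hbar^{-1/2}\int f\,u ,
\ee
and let $Y$ be the mirror image of $X$ in the southern hemisphere. The step functions $\theta(\pm X)$ prepare states $|\pm\ra$, whose sum is the vacuum. They are its components on the two sides of the barrier, and their weights are $w_a=\la\theta(-X)\ra$ and $w_b=\la\theta(X)\ra$.

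Let $K$ be the boost that generates the proper time of a comoving observer. In Poincar\'e coordinates it is the dilatation. We shall calculate
\be\label{Q}
Q(t)=\la-|e^{-iKt}|+\ra .
\ee
This is the side-side correlation function of reaction rate theory \cite{chandler,mil}. For times long compared with the microscopic scales and short compared with the lifetime, it grows linearly, and its slope defines the equilibrium flux $F$ and the rates:
\be\label{def}
Q(t)\simeq\textrm{const}+Ft,\qquad F=w_a\Gamma_{ab}=w_b\Gamma_{ba}.
\ee
The lifetime is exponentially long, so this regime is reached by expanding in $\hbar$ first and then taking $t$ large. We will derive the linear growth at every order, and find that $F$ does not depend on $f$.

\subsection{Wick rotation and an exact bound}

At imaginary time the boost is a rotation of the sphere. For $|\tau|<2\delta$ we therefore have
\be\label{QE}
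Q(i\tau)=\la\theta(X)\,\theta(-Y)\ra\geq0,
\ee
where $X$ and $Y$ are now rotated by the angles $\pm\tau/2$. They stay in their own hemispheres and remain mirror images. Below, this dependence of $X$ and $Y$ on time is understood.

Let $d\nu(\omega)\geq0$ be the spectral measure of $K$ in the state $|+\ra$. It is even, since a spatial rotation reverses $K$ and leaves $|+\ra$ unchanged. Using the invariance of the vacuum $|+\ra+|-\ra$, we get
\be
Q(t)=Q(0)+\int d\nu(\omega)\,(1-\cos\omega t).
\ee
Letting $\tau\to2\delta$ in \eq{QE} gives $\int d\nu\,(\cosh2\delta\omega-1)\leq Q(0)$. For $|{\rm Im}\,t|\leq\delta$ one has
\[
|1-\cos\omega t|\leq\tfrac12|t|^2\omega^2\cosh\delta\omega\leq C|t|^2(\cosh2\delta\omega-1),
\]
with $C$ depending only on $\delta$. Hence $Q$ is analytic in this strip and
\be\label{bound}
|Q(t)|\leq(1+C|t|^2)\,Q(0).
\ee
This holds for any $\hbar$. Its use is that $Q(0)$ is exponentially small.

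\section{Stationary phases and the transition rate}\label{3}

\subsection{The dominant configuration}

We first show that $u=0$ is the unique minimum of $S$ in the region $XY\leq0$, which contains the integration region of \eq{QE}.\footnote{Euclidean integrals constrained by two dividing surfaces also appear in the quantum instanton approximation of chemical physics \cite{qi}.} All norms below are $L^2$ norms on the sphere.

Let $u_0$ be the average of $u$ over the equator. Then
\be\label{poi}
\|\nabla u\|^2\geq4\|u-u_0\|^2 .
\ee
To see this, split $u-u_0$ into its average over the three-spheres of constant latitude and a remainder. The two parts are orthogonal, and so are their gradients. The first vanishes on the equator, and the lowest Dirichlet eigenvalue of a hemisphere is $4$. The second has zero mean, and the lowest nonzero eigenvalue of the sphere is also $4$.

The quantities $\sqrt\hbar X$ and $\sqrt\hbar Y$ are averages of $u$ over three-spheres within a distance $3\delta$ of the equator. By the Cauchy-Schwarz inequality, each differs from $u_0$ by at most $O(\sqrt\delta)\|\nabla u\|$. If $XY\leq0$, this forces $|u_0|\leq O(\sqrt\delta)\|\nabla u\|$, and \eq{poi} gives $\|u\|\leq[\frac12+O(\sqrt\delta)]\|\nabla u\|$. Since $\mu^2<4$, we can fix $\delta$ so small that
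\be\label{coer}
S-S(\phi_*)\geq\tfrac12\|\nabla u\|^2-\tfrac12\mu^2\|u\|^2\geq C'\left(\|\nabla u\|^2+\|u\|^2\right)\qquad\textrm{for }XY\leq0,
\ee
with $C'>0$. The same inequality holds for the quadratic part of $S$, because $m^2\leq\mu^2$.

This also fixes the weights. On $X=0$ the action is at least $S(\phi_*)$, so its minimum on either side is an interior one. A nonconstant solution cannot be a minimum, since it has a rotational zero mode which changes sign and is therefore not the lowest mode. Thus, up to exponentially small relative corrections,
\be\label{w}
w_a=\cZ_a/\cZ,\qquad w_b=\cZ_b/\cZ,\qquad \cZ=\cZ_a+\cZ_b .
\ee

Denote the free contractions about the top by
\be
\la X^2\ra_0=\la Y^2\ra_0=-\sigma,\qquad\la XY\ra_0=-c .
\ee
The Hessian has exactly one negative mode and is positive on $X=Y=0$. The form induced on the values $(x,y)$ of $(X,Y)$ is the inverse of their covariance,
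\be
q(x,y)=\frac{\sigma(x^2+y^2)-2cxy}{c^2-\sigma^2},
\ee
and so it is indefinite. By \eq{coer} it is positive for $xy\leq0$. These two facts give $c>\sigma>0$.

We now integrate over all fields at fixed $X=x$ and $Y=y$. This is a stable integral, and its loop expansion has the form
\be
|\cZ_*|\,\frac{e^{-q(x,y)/2}}{2\pi\sqrt{c^2-\sigma^2}}\,P(x,y),\qquad P=1+O(\sqrt\hbar),
\ee
where $P$ is a symmetric polynomial at each order. Doing the last two integrals formally, by Wick's rule, must reproduce the Feynman rules about $\phi_*$. This identifies the constant in front and gives
\be\label{mom}
\la A(X,Y)\ra_*=\la A\,P\ra_0
\ee
for every polynomial $A$. In \eq{QE} the last two integrals instead run over a quadrant, where they converge:
\be\label{I}
Q=\frac{|\cZ_*|}{2\pi\cZ}\,I[P],\qquad I[P]=\frac{1}{\sqrt{c^2-\sigma^2}}\int_0^\infty\! dx\int_{-\infty}^0\! dy\;P\,e^{-q/2}.
\ee
The odd part of $P$ drops out under $(x,y)\to(-y,-x)$, so only integer powers of $\hbar$ occur. Setting $y=-vx$ gives the leading term,
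\be\label{I1}
I[1]=\sqrt{c^2-\sigma^2}\int_0^\infty\frac{dv}{\sigma(1+v^2)+2cv}=\arccosh\frac c\sigma .
\ee

\subsection{Continuation to real time}

The number $\sigma$ does not depend on time. Since $G$ solves the free field equation at separated points and $f$ is spherically symmetric, the mean value property shows that $c$ is proportional to the propagator between the centers of the two rotated caps, for which $\zeta=-\cosh t$. Thus
\be
c(t)=c(0)\,\Phi(t),\qquad\Phi(t)={}_2F_1\left(-\kappa,3+\kappa;2;-\sinh^2(t/2)\right).
\ee
The function $\Phi$ obeys $\ddot\Phi+3\coth t\,\dot\Phi=m^2\Phi$ with $\Phi(0)=1$, so it increases for $t>0$. Therefore $c(t)>\sigma$ for all real $t$. The coefficients of $P$ are polynomials in the coefficients of $q$ and in the connected correlators of $X$ and $Y$, which are continued by the usual in-in diagrams. Every term of \eq{I} is thus analytic near the real $t$ axis.

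In general, the continuation of an asymptotic series need not be the asymptotic series of the continued function, since another saddle may become dominant. Here \eq{bound} excludes this. Let $\varepsilon$ be the one-loop value of $|\cZ_*|/\cZ$, and let $E_N(t)$ be the difference between $Q(t)/\varepsilon$ and its series through order $\hbar^{N-1}$. Take a thin rectangle around the interval $[-T,T]$. By \eq{bound} and $Q(0)=O(\varepsilon)$, the function $E_N$ is bounded there uniformly in $\hbar$. On a short segment of the imaginary axis it is $O(\hbar^N)$.

The two-constants theorem \cite{ran} states that an analytic function bounded by $M_1$ on a domain, and by $M_2$ on part of its boundary, is bounded by $M_1^{1-h}M_2^{h}$, where $h$ is the harmonic measure of that part. Applied to the rectangle slit along the segment, it gives $E_N(t)=O(\hbar^{Nh(t)})$, with $h(t)>0$ independent of $N$. Given $k$, choose $N\geq k/h(t)$. Then $E_k=E_N+O(\hbar^k)=O(\hbar^k)$.

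Hence \eq{I} is the complete asymptotic expansion of $Q(t)$ at every fixed real time. Since $c\propto e^{\kappa t}$ at large $t$, equation \eq{I1} grows as $\kappa t$, and we have derived \eq{old}.

\subsection{A replica identity}

At higher orders the individual diagrams in $I[P]$ can grow exponentially with $t$, and it is not evident that a rate exists. The following identity organizes them:
\be\label{rep}
I[P]=\frac{d}{dn}\Big[\la(-XY)^n\ra_*-\la(-X^2)^n\ra_*\Big]_{n=0}.
\ee
To prove it, and to specify the continuation in $n$, allow unequal variances $-\sigma_1$ and $-\sigma_2$ and put $\sigma=\sqrt{\sigma_1\sigma_2}$. By rescaling $x$ and $y$, equation \eq{I1} remains true. Wick's rule gives $\la e^{-vxy}\ra_0=[(1-cv)^2-\sigma^2v^2]^{-1/2}$, and expanding in $v$ we find
\be\label{leg}
\la(-xy)^n\ra_0=\Gamma(n+1)\int_0^{2\pi}\frac{d\beta}{2\pi}\,(c+\sigma\cos\beta)^n .
\ee
The moments of $-x^2$ and $-y^2$ follow by replacing both $c$ and $\sigma$ by $\sigma_1$, or both by $\sigma_2$. We use these formulas for noninteger $n$. The derivative of \eq{leg} at $n=0$ is $\Gamma'(1)+\ln[(c+\sqrt{c^2-\sigma^2})/2]$, and so
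\be\label{rep0}
\frac{d}{dn}\Big\la(-xy)^n-\tfrac12(-x^2)^n-\tfrac12(-y^2)^n\Big\ra_0\,\Big|_{n=0}=\ln\frac{c+\sqrt{c^2-\sigma^2}}{\sigma}=I[1].
\ee
Now multiply \eq{rep0} by $\sqrt{c^2-\sigma^2}$ and differentiate with respect to the three coefficients of $q$. On both sides, each derivative inserts the same multiple of $x^2$, $xy$ or $y^2$. Thus \eq{rep0} holds with any even polynomial inserted. Inserting the even part of $P$, setting $\sigma_1=\sigma_2$ and using \eq{mom} proves \eq{rep}.

The second term in \eq{rep} is independent of time. For the first, note that \eq{leg} divided by $\Gamma(n+1)c^n$ is a convergent series in $\sigma^2/c^2$ whose coefficients are polynomials in $n$. The differentiations preserve the polynomial dependence. Write $c\simeq\ell_0^2e^{\kappa t}$. It follows that at each order in $\hbar$, every coefficient in the large $t$ expansion of
\be\label{ratio}
\frac{\la(-XY)^n\ra_*}{\Gamma(n+1)\,\ell_0^{2n}\,e^{n\kappa t}}
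\ee
is a polynomial in $n$. It is therefore enough to find this expansion for large integers $n$.

\subsection{The late time limit}

Late time correlators in de Sitter space have an expansion in scaling operators, or equivalently in quasinormal modes \cite{jaf,cg,dgk}. We need its dependence on $n$, which we obtain from the diagrams.

In static coordinates the line element is $-\xi^2ds^2+d\xi^2/(1-\xi^2)+(1-\xi^2)d\Omega_2^2$, with $-1\leq\xi\leq1$. The vertices are integrated over the two hemispheres and over the region $0<s<t$ joining them, where $\xi>0$ and $\xi<0$ are the two branches of the in-in contour. Nothing is inserted near the horizon $\xi=0$, because $f$ vanishes near the equator. Following \cite{sss,cim}, we deform the $\xi$ contour there into the lower half plane, continuing the deformation a short way into the hemispheres. This gives the Euclidean lapse $i\xi$ a positive real part, as the $i\epsilon$ prescription requires.

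The diagrams now live on a long tube with a compact cross section, on which $|\xi|$ is bounded below. For two points at angular separation $\alpha$,
\[
\zeta=\xi\xi'\cosh(s-s')+\sqrt{(1-\xi^2)(1-\xi'^2)}\,\cos\alpha ,
\]
which is uniformly large when $|s-s'|$ is large. Expanding \eq{G} in its powers $(-\zeta)^{\kappa-k}$ and $(-\zeta)^{-3-\kappa-k}$ then gives
\be\label{qnm}
G=\sum_i p_i\,p_i'\,e^{-d_i|s-s'|},\qquad d_i\in\{-\kappa+l,\;3+\kappa+l:\ l=0,1,\dots\},
\ee
with finite multiplicities. Here $p_i$ and $p_i'$ are the values of a mode function at the two points of the cross section. Since $\kappa<1$, exactly one mode grows,
\be\label{p0}
d_0=-\kappa,\qquad p_0=\sqrt{b(\kappa)}\,(i\xi)^\kappa,
\ee
and {\it all other $d_i$ are positive}. We represent the Fock space of these modes by polynomials in variables $z_i$. The free generator is $D_0=\sum d_iz_i\partial/\partial z_i$. Wick contraction defines a bilinear pairing in which distinct monomials are orthogonal and $(z_i^N,z_i^N)=N!$.

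The modes need not be complete at short times, so we proceed as follows. Split $G$ into the terms of \eq{qnm} with $d_i<\Lambda$, which describe finitely many oscillators, and a remainder which falls as $e^{-\Lambda|s-s'|}$. Cut each diagram at the times which no remainder line crosses. The diagram becomes a sequence of short ranged blocks joined by the free evolution $e^{-sD_0}$. After a Laplace transformation in $t$, the sum over sequences is geometric and equals
\[
\left(L(\omega),[\omega+D_0+\Sigma(\omega)]^{-1}L(\omega)\right),
\]
where $L$ is the end block and $\Sigma$ the interior one. At a given order, $L$, $\Sigma$ and the diagrams with no cut are analytic in a half plane that extends arbitrarily far to the left as $\Lambda$ increases. The large $t$ expansion thus comes from the poles of the inverse. Degenerate perturbation theory in each eigenspace of $D_0$ gives
\be\label{ope}
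\la(iX)^n(iY)^n\ra_*\simeq\left(R_n,e^{-tD}R_n\right),
\ee
where $D$ is a symmetric perturbation of $D_0$ which commutes with it, and $R_n$ is the state produced by the insertion $(iX)^n$. We need three properties of \eq{ope}.

First, a hemisphere with no insertion prepares the invariant vacuum and can be moved along the tube without changing any correlator. Hence $DR_0=0$. For irrational $\kappa$ the kernel of $D_0$ contains only the constants, so $R_0=1$.

Second, at a given order only a bounded number of lines touch a vertex. The rest are spectators, and they cancel from the energy denominators. Thus $D$ is at each order a differential operator of finite order in the $z_i$. Likewise, counting the ways of choosing the $k$ legs of $(iX)^n$ that end on a vertex or on each other,
\be
R_n=\sum_{k\geq0}n(n-1)\cdots(n-k+1)\Big(\sum_i\ell_iz_i\Big)^{n-k}r_k(z).
\ee
Here $\ell_i$ is the overlap of $iX$ with the mode $i$, the $r_k$ do not depend on $n$, and $r_0=R_0=1$. Expanding in $z_i/z_0$ we can write
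\be\label{Rn}
R_n=(\ell_0z_0)^n\,(1+n\,r).
\ee
The series $r$ consists of monomials $z_0^j\prod_{i\neq0}z_i^{k_i}$, with $j$ of either sign and $k_i\geq0$, whose coefficients are polynomials in $n$. At each order, only finitely many of them have dimension below a given bound.

Third, no other monomial is degenerate with $z_0^n$, again because $\kappa$ is irrational. Therefore
\be\label{Dn}
Dz_0^n=\Delta_nz_0^n,\qquad\Delta_n=-n\kappa+O(\hbar).
\ee
This is the precise definition of the late time dimension of $u^n$. By the first two properties, $\Delta_0=0$ and $\Delta_n$ is a polynomial in $n$ at each order. It is determined by the interior of the tube and does not depend on $f$.

Substituting \eq{Rn} and \eq{Dn} in \eq{ope}, we obtain
\be\label{three}
\ell_0^{-2n}\la(-XY)^n\ra_*\simeq\Gamma(n+1)\,(1+2n\bar r)\,e^{-\Delta_nt}+n^2\left(z_0^nr,e^{-tD}z_0^nr\right),
\ee
where $\bar r$ is the constant term of $r$. With $(z_0^{n+j},z_0^{n+j})=\Gamma(n+j+1)$, this expresses each coefficient of \eq{ratio} as a rational function of $n$. It agrees with the polynomial found above at all large integers, and hence for all $n$. We may thus differentiate \eq{three} at $n=0$.

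The first term gives $\lambda t$ plus a constant, with $\lambda=-d\Delta_n/dn|_{n=0}$. The second term contains all the exponentials that grow at $n=0$, but it carries a factor $n^2$. It contributes to the derivative only where the pairing $\Gamma(n+j+1)$ has a pole, which requires $j<0$. Since $d_i>0$ for $i\neq0$, such a monomial has dimension at least $\kappa$ at $n=0$, and $D$ preserves the eigenspaces of $D_0$. So these contributions decay. From \eq{I} and \eq{rep} we conclude that, at each order in $\hbar$,
\be\label{res}
Q(t)=\frac{|\cZ_*|}{2\pi\cZ}\Big[\lambda t+\textrm{const}+O(t^pe^{-\kappa t})\Big],
\ee
with a power $p$ that depends on the order. All growing exponentials and all higher powers of $t$ have canceled. Comparing with \eq{def} and using \eq{w} gives our main result \eq{main}.

The number of minima played no role in the derivation of \eq{res}. In a potential with more vacua, $F=\lambda|\cZ_*|/(2\pi\cZ)$ is the flux across any barrier that satisfies \eq{cond}.

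\subsection{Examples and checks}

At first order in $\hbar$, which accompanies the two-loop vacuum diagrams, $\Delta_n$ is quadratic in $n$. Writing $\Delta_n=n\Delta_1+\frac12\gamma\,n(n-1)$, we have for any potential
\be\label{l2}
\lambda=-\Delta_1+\tfrac12\gamma+O(\hbar^2),\qquad\gamma=\Delta_2-2\Delta_1 .
\ee
The term $\gamma/2$ is missed if one only inserts the corrected mass in \eq{old}.

{\it A symmetric barrier at two loops:} Let $V=V(\phi_*)-\frac12m^2u^2+\frac1{24}gu^4+\dots$ be even in $u$. Substituting $u=\sqrt\hbar\,p_0(z_0+\partial/\partial z_0)$ in the quartic term and integrating over the cross section with the lapse $i\xi$, we find
\be\label{gam}
\gamma=\frac{g\hbar}{2}\,b(\kappa)^2\,4\pi\int_{-1}^1d\xi\sqrt{1-\xi^2}\,(i\xi)^{4\kappa+1}=\frac{g\hbar\,\pi^{5/2}\,b(\kappa)^2}{\Gamma(-2\kappa)\Gamma(\frac52+2\kappa)} .
\ee
For stable fields, anomalous dimensions of this kind were computed in \cite{lop}. The tadpole shifts $m^2$ by $-\frac12g\hbar G_R$, where the renormalized coincident propagator is
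\[
G_R=-\frac{(\kappa+1)(\kappa+2)}{16\pi^2}\left[\psi(-\kappa)+\psi(3+\kappa)\right]
\]
and $\psi$ is the digamma function. We have absorbed the scheme dependent terms in the mass and the curvature coupling, and the same scheme is to be used in $\cZ_*$ and $\cZ_a$. Then \eq{l2} becomes
\be\label{two}
\lambda=\kappa+\frac{g\hbar}{32\pi^2}\left\{\frac{(\kappa+1)(\kappa+2)}{2\kappa+3}\left[\psi(-\kappa)+\psi(3+\kappa)\right]+\frac{\Gamma(-\kappa)^2\,\Gamma(\frac32+\kappa)^2}{\sqrt\pi\,\Gamma(-2\kappa)\,\Gamma(\frac52+2\kappa)}\right\}+O(\hbar^2).
\ee
As $\kappa\to0$ the two terms in the braces behave as $\pm2/(3\kappa)$. The infrared enhancement present in $\Delta_1$ thus cancels in $\lambda$ at this order.

{\it A direct calculation:} One can also obtain \eq{two} without replicas or the deformed contour. Absorb the tadpole in $\kappa$, and let $k_{pq}=-g\hbar\int G_X^pG_Y^q$ with $p+q=4$ be the connected correlators, where $G_X=Gf$ and $G_Y$ is its mirror image. Their effect is to act on the Gaussian in \eq{I} with $\sum k_{pq}\partial_x^p\partial_y^q/(p!\,q!)$. On the normalized Gaussian, $\partial_x\partial_y=-\partial_c$ and $\partial_x^2=-2\partial_{\sigma_1}$. Hence \eq{I1} gives
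\be\label{dir}
I[P]=\arccosh\frac c\sigma+\frac{\frac13\sigma k_{31}-\frac14c\,k_{22}}{(c^2-\sigma^2)^{3/2}}+\frac{k_{40}}{3}\,\partial_{\sigma_1}^2\arccosh\frac{c}{\sqrt{\sigma_1\sigma_2}}+O(\hbar^2).
\ee
The last term tends to a constant. So does the term with $k_{31}$, which solves the free equation with a source growing as $e^{3\kappa t}$.

For $k_{22}$, note that outside the northern cap $G_X$ is a constant $A$ times the propagator from the pole, so that $c\simeq-A^2b(\kappa)e^{\kappa t}$. At large distance $G_X^2$ then behaves as $B=A^2b(\kappa)^2/b(2\kappa)$ times the propagator with $\kappa$ replaced by $2\kappa$. Its harmonic coefficients thus have the leading pole $B/[l(l+3)-2\kappa(2\kappa+3)]$. The convolution in $k_{22}$ squares this pole, and a double pole is the derivative of a propagator with respect to $m^2$. Therefore
\be
k_{22}\simeq-g\hbar\,\frac{B^2\,b(2\kappa)}{4\kappa+3}\,t\,e^{2\kappa t}\simeq-2\gamma\,t\,c^2,
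\ee
with $\gamma$ exactly as in \eq{gam}. The slope of \eq{dir} is $-\Delta_1+\gamma/2$, in agreement with \eq{l2}.

{\it The stochastic model, to all orders:} For a light field the Starobinsky generator is ${\cal L}={\cal D}\,e^{W}\partial_ue^{-W}\partial_u$, with ${\cal D}=\hbar/8\pi^2$ and $W=8\pi^2V/3\hbar$ \cite{sy}. Up to exponentially small corrections, its flux is given by the formula of Kramers \cite{kramers},
\be\label{kr}
F=\frac{\cal D}{\cZ\int e^{W}du},\qquad\cZ=\int e^{-W}du,
\ee
where the integral of $e^W$ runs across the barrier. The analog of $\cZ_*$ is the integral of $e^{-W}$ along the imaginary axis, which does not appear in \eq{kr}. Nevertheless the two formulas agree.

To see this, work order by order in the anharmonic couplings. The dimensions are defined by ${\cal L}\chi_n=-\Delta_n\chi_n$, where $\chi_n$ is $u^n$ times a descending Laurent series and $\chi_0=1$. The series $\eta=\partial_u\partial_n\chi_n|_{n=0}$ has residue $1$ and obeys ${\cal D}e^W\partial_u(e^{-W}\eta)=\lambda$. This equation has a unique descending series solution. It also has the two entire solutions
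\[
\eta_\pm(u)=\frac{\lambda}{\cal D}\,e^{W(u)}\int_{\pm i\infty}^ue^{-W},
\]
which are asymptotic to $\eta$ in the upper and lower half planes, respectively. Deforming the two contours into large semicircles gives
\be
2\pi i=\int_{-\infty}^\infty(\eta_--\eta_+)\,du=\frac{i\lambda}{\cal D}\,|\cZ_*|\int e^Wdu .
\ee
Thus \eq{kr} equals $\lambda|\cZ_*|/(2\pi\cZ)$ at every order.

{\it The approach to the Coleman-De Luccia regime:} As $\kappa\to1$, the five modes $u=\vec v\cdot\hat n$, with $\hat n\in S^4$, become soft. Their action is $\frac{8\pi^2}{3}[\frac12(1-\kappa)v^2+\frac{g}{280}v^4]$, so $\la v^2\ra\simeq15\hbar/[8\pi^2(1-\kappa)]$. Keeping the pole of \eq{two} we find
\be
\lambda\simeq\kappa-\frac{3g\hbar}{112\pi^2(1-\kappa)}=\kappa-\frac{g}{70}\la v^2\ra .
\ee
For $g>0$ and $\kappa$ slightly above $1$, the same action has the Coleman-De Luccia solution as a stationary point, located precisely at $\kappa-gv^2/70=1$. This suggests that $\lambda$ goes over into $H$, which is $2\pi$ times the temperature and is the value expected on the tunneling side of a thermal crossover \cite{aff}. We have not derived the formula in that regime.

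\subsection{Instanton-like solutions and the generating functional}

The growing mode \eq{p0} is proportional to $(\xi e^s)^\kappa=e^{\kappa t'}$, where $t'$ is the proper time of the flat slicing. Its nonlinear completions are the two homogeneous solutions of
\be
\ddot\phi+3\dot\phi+V'(\phi)=0,\qquad\phi\to\phi_*\quad\textrm{as }t'\to-\infty,
\ee
which roll into $\phi_a$ and $\phi_b$. They are damped solutions of the kind considered in \cite{kaya}, except that they start from the top of the barrier. Along them $\frac12\dot\phi^2+V$ strictly decreases, so neither returns to the top.

This supports the usual dilute approximation, in which successive transitions are independent. We use it only now, to pass to times comparable with the lifetime. For a field prepared in $\phi_a$ at $t_0$, and sources within one Hubble region around a time $t$ with $t-t_0\gg1$ in units of the roll-down time, the two state master equation gives
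\be\label{Z}
Z=Z_a+\frac{\cZ_b}{\cZ_a+\cZ_b}\left[1-e^{-\Gamma(t-t_0)}\right](Z_b-Z_a),\qquad\Gamma=\frac{\lambda\,|\cZ_*|}{2\pi}\left(\frac1{\cZ_a}+\frac1{\cZ_b}\right).
\ee
Here $Z_a$ and $Z_b$ are the normalized perturbative generating functionals. As $t_0\to-\infty$ both vacua contribute, as argued in \cite{kaya}, but with the equilibrium weights \eq{w}. In particular, at leading order $\la\phi\ra$ tends to $w_a\phi_a+w_b\phi_b$ instead of $\phi_a+\phi_b$.

\section{Conclusions}

We have calculated the real time rate of transitions over a broad barrier in de Sitter space to all orders in $\hbar$, without a Langevin model or a light field approximation. The answer requires only two kinds of perturbative data: vacuum diagrams on the sphere, and the dimensions $\Delta_n$ at the top of the barrier. It reproduces the formula of \cite{ccr} at one loop. From two loops on, the prefactor is a Lyapunov exponent which differs from the growth rate of the field.

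The result is a statement about the asymptotic series in $\hbar$, for generic $\kappa$ and under the rules stated in section \ref{2}. It is not a constructive existence theorem. The exponential law \eq{Z} uses in addition the dilute approximation. The expansion is also not uniform at the ends of the range $0<\kappa<1$, where it requires $g\hbar\ll\kappa^2$ and $g\hbar\ll(1-\kappa)^2$.

Several extensions seem worthwhile. The condition $\kappa<1$ entered twice, first in making the Hawking-Moss solution a minimum in \eq{coer} and then in leaving a single growing mode in \eq{qnm}. Both steps must be changed to reach the Coleman-De Luccia regime. With several fields and one unstable direction we expect the argument to carry over, which would be useful for the Higgs field during inflation. A time dependent Hubble rate and dynamical gravity are harder problems, since the bound \eq{bound} relies on an exact boost symmetry.

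\end{document}
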